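# Lossless dimensionality reduction of bond order in glassy mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of glassy mixtures indicate that a few principal components carry most of the variance of the bond-order parameters $Q_l$. We determine how many collective variables retain all the angular structure of a coordination shell. For $z\ge4$ neighbors the answer is $2z-2$. The parameters $Q_1,\dots,Q_{2z-2}$ fix the bond directions with probability one, up to rotation, reflection and relabeling, whereas any $2z-3$ analytic invariants fail with probability one. The best previous guarantee for the $Q_l$ required $z(z-1)/2$ of them. With $z$ further invariants one also recovers the bond lengths, and the reduced descriptor is then as informative about particle mobility as any invariant descriptor of the same neighbor positions. We also compute the intrinsic dimension of the bare and smooth descriptors. Finally, at fixed $z$ and large angular cutoff $L$, the first $p$ principal components explain only a fraction $\ln p/\ln L+o(1)$ of the variance. The observed agreement between linear and non-linear reduction therefore cannot persist at high resolution.

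## I. Introduction

The local structure of a supercooled liquid is commonly described by the bond-order (BO) parameters $Q_l$ of Steinhardt, Nelson and Ronchetti [1]. Unsupervised learning compresses a list of these parameters into a few collective variables, which can then be compared with locally favored structures and with particle mobility [2].

Coslovich, Jack and Paret [3] examined this procedure in five binary mixtures, mostly using a smoothed descriptor with $l\le8$. Around the small particles, two components from principal component analysis (PCA) carried 67–83% of the variance. In the two mixtures studied further, the leading components correlated with mobility, and a neural network autoencoder (AE) returned the same variables. Dimensionality reduction has since been used to interpret regression models of the dynamics [4] and to compress the smooth overlap of atomic positions (SOAP) descriptor [5,6]. These reductions are lossy, and their explained variance refers to the descriptor rather than to the shell. The intrinsic dimension of the descriptor was left open in Ref. [3].

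Whether a descriptor determines the shell has been studied separately. Power spectra have exact degeneracies on special configurations [7,8], although numerical inversion often succeeds [9]. A number of invariants linear in $z$ is known to suffice if one uses random combinations of a larger family, higher body orders, or purpose-built features [10–12]. For the $Q_l$ themselves, the strongest result we know is due to Edidin and Suresh [13]. Building on Boutin and Kemper [14], and settling a conjecture of Ref. [15], they showed that $z\ge4$ generic points on the sphere are determined by their unlabeled mutual distances. By Newton's identities, the $Q_l$ with $l\le z(z-1)/2$ therefore suffice.

Here we lower this cutoff to $2z-2$ and prove that no analytic descriptor can use fewer components. This gives an optimal lossless reduction, with the same variables for every model and temperature. All results are analytical, and no simulations are reported.

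Section II defines the descriptors. Sections III, IV and V treat local structure, dynamics and the comparison with PCA, and Sec. VI discusses limitations. The longer proofs are in the Appendices.

## II. Methods

### A. Structural descriptors

Consider a particle with $z$ neighbors at positions $r_iu_i$, where the $u_i$ are unit vectors. We call $(u_1,\dots,u_z)$ its *shell* and write $x_{ij}=u_i\cdot u_j$. Two shells are *congruent* if they differ by an element of $O(3)$ and a relabeling. Equivalently, their Gram matrices $x$ agree after relabeling.

By the addition theorem, the BO parameters and the smooth (SBO) parameters of Ref. [3] satisfy

$$
Q_l^2=\frac1{z^2}\sum_{i,j}P_l(x_{ij}),\qquad
(Q_l^S)^2=\frac{\sum_{i,j}w_iw_jP_l(x_{ij})}{(\sum_iw_i)^2}. \tag{1}
$$

Here $P_l$ is a Legendre polynomial and $w_i=f(r_i)$, with $f>0$ smooth and $f'<0$. The descriptors collect these parameters for $1\le l\le L$. At given $z$, the BO descriptor is thus equivalent to the moments

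$$
M_k=\sum_{i<j}x_{ij}^k,\qquad 1\le k\le L. \tag{2}
$$

We also use

$$
C_l=\sum_{i,j}w_iP_l(x_{ij}). \tag{3}
$$

These are the off-diagonal terms of an unsmeared SOAP-type power spectrum with the two radial functions $1$ and $f$.

### B. Dimensionality reduction

We call a descriptor *complete* if almost every shell is congruent to every shell with the same $z$ and the same descriptor. Its *intrinsic dimension* is the generic rank of its Jacobian.

"Almost every" refers to Lebesgue measure. A finite system whose energy is bounded below has a bounded canonical density. Such statements therefore hold with probability one for its instantaneous configurations, at any positive temperature.

For PCA, the explained variance ratio $\mathrm{EVR}(p,L)$ is the sum of the $p$ largest eigenvalues of the descriptor's covariance matrix, divided by the trace. As in the BO analysis of Ref. [3], the features are not rescaled.

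## III. Lossless reduction of local structure

### A. The number of collective variables

**Theorem 1.** *Let $z\ge4$.*

*(a) The descriptor $(Q_1,\dots,Q_{2z-2})$ is complete. Every polynomial in the $x_{ij}$ that is invariant under relabeling is a rational function of $Q_1^2,\dots,Q_{2z-2}^2$.*

*(b) Let $\Phi$ be a real-analytic, congruence-invariant function of the shell with at most $2z-3$ components. Then almost every shell shares its value of $\Phi$ with a non-congruent shell.*

Applying (b) to the $Q_l^2$ shows that the BO descriptor is complete if and only if $L\ge2z-2$.

| Coordination number $z$ | 4 | 5 | 9 | 12 | 14 |
|---|---|---|---|---|---|
| Sufficient cutoff from Ref. [13] | 6 | 10 | 36 | 66 | 91 |
| Necessary and sufficient cutoff | 6 | 8 | 16 | 22 | 26 |

The choice $L=8$ is thus lossless for the four oxygen directions around a silicon atom, but not for close-packed shells. The larger cutoff $L=16$, used as a check in Ref. [3], is lossless up to $z=9$.

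Counting parameters does not prove (a). A shell has $2z-3$ degrees of freedom, but a prescribed list of $2z-2$ invariants could still be many-to-one. In Appendix A we continue the shell to complex coordinates and let one cosine diverge. The main difficulty is to exclude a competing shell in which many divergent cosines cancel in all the available moments. Part (b) follows from a parity argument, given in Appendix B.

### B. Intrinsic dimension

**Theorem 2.** *For $z\ge3$, the intrinsic dimension is $\min(L,2z-3)$ for the BO descriptor and $\min(L,3z-4)$ for the SBO descriptor.*

The two cases are proved in Appendices A 2 and C 1. At $L=8$ and $z\ge4$, the SBO descriptor fills all eight dimensions. The dominance of two principal components in Ref. [3] is therefore a property of the thermal distribution. It does not reflect any exact relation among the features.

### C. Including the radial structure

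**Theorem 3.** *Let $z\ge4$. The following hold, up to congruence, for almost every set of neighbor positions.*

*(a) The $3z-2$ numbers $Q_1,\dots,Q_{2z-2},C_0,\dots,C_{z-1}$ determine the positions.*

*(b) The SBO descriptor with $L\ge8z-9$ determines the directions and the ratios $w_i/w_j$.*

*Proof of (a).* Theorem 1 gives the directions. Equation (3) is then equivalent to a linear system for the weights, with matrix $\Gamma_{li}=\sum_jx_{ij}^l$, $0\le l<z$. Its determinant is a polynomial, so it suffices to find one complex shell where it does not vanish.

Take $u_z=u+te$, where $u\cdot u=1$ and $e\cdot e=e\cdot u=0$. Choose the other vectors so that the numbers $c_i=e\cdot u_i$ are distinct and nonzero. Divide row $l$ by $t^l$ and let $t\to\infty$. Row $0$ is $(z,\dots,z)$, and row $l\ge1$ tends to $(c_1^l,\dots,c_{z-1}^l,\sum_ic_i^l)$.

Subtracting the other columns from the last shows that the limiting determinant is $\pm z(z-2)\prod_ic_i\prod_{i<j}(c_i-c_j)\ne0$. The weights are therefore determined, and so are the distances. ∎

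The count in (a) exceeds the number of degrees of freedom by one. For twelve neighbors it is 34, compared with the 189 SOAP features used for the first shell in Ref. [3]. Part (b) is proved in Appendix C 2.

## IV. Consequences for the correlation with dynamics

Let $\mu$ be the propensity for motion of the central particle [16], or any other observable with finite nonzero variance. By the Cauchy–Schwarz inequality, the largest Pearson coefficient between $\mu$ and a function of a descriptor $X$ is

$$
R_{\max}(X)=\left(\frac{\operatorname{Var}\mathbb E[\mu\,|\,X]}{\operatorname{Var}\mu}\right)^{1/2}. \tag{4}
$$

**Corollary.** *Let $z$ fluctuate between $1$ and $z_*\ge4$, and let the neighbor positions have a density for each $z$. Then $X=(Q_1,\dots,Q_{2z_*-2})$ maximizes $R_{\max}$ among all congruence-invariant descriptors of the bond directions. After appending $C_0,\dots,C_{z_*-1}$, it maximizes $R_{\max}$ among all such descriptors of the neighbor positions.*

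*Proof.* By Theorem 2 and the trivial cases $z=1,2$, the dimension of the range of $X$ increases strictly with $z$. Hence $z$ is almost surely the smallest coordination number compatible with $X$.

Theorems 1 and 3(a) then recover the shell for $z\ge4$. For $z\le3$, the moments give the unordered cosines, which fix the directions. The proof of Theorem 3(a) still applies at $z=3$, and $C_0$ gives the weight at $z=1$. At $z=2$ the $C_l$ give only $w_1+w_2$, so for the second assertion we take this case to be absent, or else append $\sum_iw_i^2$.

The recovery of directions and weights is semialgebraic, hence measurable. Any competing descriptor is thus almost surely a function of $X$, and Eq. (4) gives the result. ∎

Once these cutoffs are reached, higher harmonics, finer radial bases and higher body orders supply no further information about mobility from the same neighbors. They may still make the dependence easier to fit. In particular, the corollary does not say that linear regression attains $R_{\max}$.

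## V. Comparison with PCA and autoencoders

At fixed $z\ge4$, Theorem 1 provides an exact encoder and decoder for every $L\ge2z-2$. The encoder keeps the first $2z-2$ features, and the decoder evaluates rational functions and square roots. No fixed number of principal components comes close to this at large $L$.

**Theorem 4.** *Assume that the directions have a bounded density for each $z$, and let $L\to\infty$.*

*(a) For the BO descriptor at fixed $z\ge2$, uniformly in $1\le p\le L$,*

$$
\mathrm{EVR}(p,L)=\frac{\ln p}{\ln L}+o(1). \tag{5}
$$

*(b) Let $z\ge1$ be bounded, and suppose that $\chi=(\sum_iw_i^2)^{1/2}/\sum_iw_i$ has nonzero variance. For the BO descriptor, set $\chi=z^{-1/2}$. Then $\mathrm{EVR}(1,L)=1-O(\ln L/L)$, and the absolute correlation of the first component with $\chi$ tends to one.*

*Proof.* (a) Put $S_l=\sum_eP_l(x_e)$, where $e$ runs over pairs of neighbors. Since $|\sqrt{1+t}-1-t/2|\le t^2/2$ for $t\ge-1$,

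$$
Q_l=z^{-1/2}+z^{-3/2}S_l+O(S_l^2). \tag{6}
$$

Under the uniform measure, any two distinct cosines are independent and uniform on $[-1,1]$. Bernstein's inequality $P_l(\cos\vartheta)^2\le2/(\pi l\sin\vartheta)$ [17] gives $\langle P_l^4\rangle\le\langle|P_l|^3\rangle=O(l^{-3/2})$. The remainders in Eq. (6) thus have bounded total variance.

Laplace's asymptotic formula for $P_l$ [17], the same inequality and the Riemann–Lebesgue lemma give

$$
l\langle P_l(x_e)^2\rangle\to\langle(\pi\sin\vartheta_e)^{-1}\rangle\in(0,\infty).
$$

Next, apply Bessel's inequality to the density, using the orthonormal families $\sqrt{2l+1}\,P_l(x_e)$ and $(2l+1)P_l(x_e)P_l(x_{e'})$ with $e\ne e'$. It shows that $\sum_l\langle P_l(x_e)\rangle^2$ and $\sum_l|\langle P_l(x_e)P_l(x_{e'})\rangle|$ converge. Hence $\sum_{l\le p}\operatorname{Var}S_l\sim c\ln p$ for some $c>0$.

For a random vector $Y$, let $\|Y\|_p^2$ be the largest variance retained by a projection of rank $p$. Then $\|\cdot\|_p$ is a seminorm. Orthogonality under the uniform measure and the bound on the density give $\operatorname{Var}\sum_{l>p}\gamma_lS_l=O(1/p)$ for every unit vector $\gamma$. The tail $(S_l)_{l>p}$ therefore has seminorm $O(1)$, and

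$$
\|(Q_1,\dots,Q_L)\|_p=z^{-3/2}\Big(\sum_{l\le p}\operatorname{Var}S_l\Big)^{1/2}+O(1).
$$

Dividing by the same expression at $p=L$ and squaring yields Eq. (5).

(b) Equation (1) and $\chi\ge z^{-1/2}$ show that feature $l$ differs from $\chi$ by at most $\sqrt z\max_e|P_l(x_e)|$. The mean square of this difference is $O(1/l)$. The descriptor is thus $\chi\,(1,\dots,1)$, whose variance is $L\operatorname{Var}\chi$, plus a term of total variance $O(\ln L)$. Both claims follow. ∎

At fixed $z$, retaining 80% of the variance by PCA requires $L^{0.8+o(1)}$ components, while $2z-2$ features with a non-linear decoder retain all of it. When coordination fluctuates, PCA appears very successful at large $L$, but its leading variable measures only the effective coordination number $\chi^{-2}$. This limit is consistent with the correlation between principal components and coordination seen in Ref. [3] at $L=8$.

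## VI. Discussion and perspectives

### A. Exceptional shells and finite precision

"Almost every" cannot be replaced by "every" in Theorem 1. Following Domina and Ceriotti [8], take two coaxial regular rings of coprime sizes $z_1$ and $z_2$. Rotating one ring leaves $Q_l$ unchanged for all $l<z_1z_2$, so no cutoff linear in $z$ separates all shells.

Our results concern exact feature values. We have not bounded the conditioning of the decoder, which may be poor near highly symmetric structures, and we give no efficient inversion algorithm. The ambiguous partner provided by Theorem 1(b) may also have a very small Boltzmann weight. A short, lossy descriptor can thus remain useful in practice.

### B. Smooth descriptors and composition

We have not found the sharp cutoff for the SBO descriptor alone. Theorems 2 and 3 place it between $3z-4$ and $8z-9$.

We have also ignored the species of the neighbors. If $f$ depends on species through its cutoff radius, as in Ref. [3], Theorem 3(a) recovers each distance in units of that radius. A lossless reduction that includes composition is a natural next problem.

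## Appendix A: Completeness of the BO descriptor

Set $n=z-2\ge2$ and $L=2n+2$. A *partner* of a shell is any shell with the same $M_1,\dots,M_L$.

### 1. Generic shells

Shells make sense over any algebraically closed field of characteristic zero, as vectors satisfying $u_i\cdot u_i=1$. Write $T=x_{12}$, $a_j=x_{1j}$ and $b_j=x_{2j}$ for $j\ge3$. If $T^2\ne1$, decomposing each vector along and normal to the plane of $u_1,u_2$ gives

$$
x_{jk}=g_{jk}+\sigma_j\sigma_k,\qquad \sigma_j^2=1-g_{jj},
$$

$$
g_{jk}=\frac{T(a_jb_k+a_kb_j)-a_ja_k-b_jb_k}{T^2-1}. \tag{A1}
$$

The closure $V$ of the set of Gram matrices is irreducible, since it comes from a product of spheres. It is defined over $\mathbb Q$ and has dimension $2n+1$. A Gram matrix is *generic* if $T,a,b$ are algebraically independent over $\mathbb Q$, which holds for almost every real shell. Any two generic Gram matrices are related by an isomorphism of the fields they generate.

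Let $K$ be the field of complex Puiseux series in $\varepsilon$. A series with leading exponent $r$ has absolute value $e^{-r}$. Let $\mathcal O=\{c\in K:|c|\le1\}$. A bar denotes *reduction*, that is, setting $\varepsilon=0$ in $\mathcal O$.

The field $K$ is algebraically closed and has infinite transcendence degree. An embedding of a finitely generated field into $K$ therefore extends to the coordinates of any partner. It is thus enough to exhibit one generic Gram matrix $y$ over $K$ whose partners over $K$ are all relabelings of $y$.

### 2. Coordinates near a divergent shell

Define

$$
F(\tau)=(1-\tau)^{-n(n-1)/2}\prod_{i<j}(1-x_{ij}\tau)=\sum_{k\ge0}F_k\tau^k .
$$

By Newton's identities, $F_1,\dots,F_k$ are equivalent to $M_1,\dots,M_k$. We encode the descriptor as

$$
\varphi(\tau)=-\varepsilon\sum_{k=0}^{2n}F_{k+1}\tau^k,\qquad h=-F_L,
$$

so that

$$
-\varepsilon F\equiv-\varepsilon+\tau\varphi+\varepsilon h\tau^L\pmod{\tau^{L+1}}. \tag{A2}
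$$

Let $T=\theta/\varepsilon$ with $|\theta|=1$, and let $a_j,b_j\in\mathcal O$. Equation (A1) gives $\sigma_j=\pm(1-a_jb_j/T+O(\varepsilon^2))$. If all the signs are positive, then

$$
x_{jk}=1-(a_j-a_k)(b_j-b_k)/T+O(\varepsilon^2).
$$

Introduce

$$
\Pi(\tau)=\prod_{j\ge3}(1-a_j\tau)(1-b_j\tau),\qquad
G=\sum_{3\le j<k}(a_j-a_k)(b_j-b_k).
$$

Then

$$
F=(1-T\tau)\,\Pi(\tau)\Big[1+\frac GT\,\frac{\tau}{1-\tau}+O(\varepsilon^2)\Big].
$$

The prefactor has degree at most $L-1$. Comparing coefficients therefore gives

$$
\varphi=\theta\,\Pi+O(\varepsilon),\qquad h=G\,\Pi(1)+O(\varepsilon). \tag{A3}
$$

The remainders are power series in $\varepsilon$ whose coefficients are polynomials in $\theta^{\pm1},a,b$.

Our reference shell $y$ has $\theta=1$, positive signs, and algebraically independent complex numbers $(a,b)=(a^\circ,b^\circ)$. We write $\Pi^\circ$ for its polynomial $\Pi$.

Since $\Pi^\circ$ has distinct roots, the Jacobian determinant of $(\theta,a,b)\mapsto\varphi$ at $y$ is a unit of $\mathcal O$. In particular, $F_1,\dots,F_{2n+1}$ are algebraically independent on $V$. This also holds for $n=1$, and it proves the BO case of Theorem 2.

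We need three further facts.

**(i)** *A shell with positive signs, whose parameters reduce to $(1,a^\circ,b^\circ)$ and whose $\varphi$ equals that of $y$, has Gram matrix $y$.*

This is the uniqueness part of Hensel's lemma.

**(ii)** *Let a shell depend polynomially on $t$, be a partner of $y$ at $t=0$, and have $\varphi_t\in\mathcal O[t,\tau]$. Then $h_t\in\mathcal O[t]$, and*

$$
\bar h_t=G(\zeta(t))\,\bar\varphi_t(1)/\bar\varphi_t(0), \tag{A4}
$$

*where $\zeta(t)\in\mathbb C[[t]]^{2n}$ lists the reciprocal roots of $\bar\varphi_t$, starting from $(a^\circ,b^\circ)$.*

Indeed, the unit Jacobian provides a formal arc $(\theta,a,b)(t)$ through $y$, with entries in $\mathcal O[[t]]$ and with the same $\varphi_t$. On $V$ there is an irreducible relation $R(F_1,\dots,F_L)=0$ over $\mathbb Q$. Since $y$ is generic, $\partial R/\partial F_L\ne0$ at $y$. Hence $\varphi_t$ and $h_0$ determine the power series $h_t$. The polynomial family and the arc thus have the same $h_t$, and Eq. (A3) applies to the arc.

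**(iii)** *A permutation of the $2n$ variables that fixes $G$ is induced by a relabeling of the neighbors, and is never a transposition.*

To see this, write $G=(n-1)\sum_ja_jb_j-\sum_{j\ne k}a_jb_k$. The absent monomials identify the division of the variables into two classes, and the positive coefficients identify the pairs $\{a_j,b_j\}$. A symmetry can therefore only permute the indices $j$ and exchange all the $a$'s with the $b$'s. The latter operation exchanges neighbors 1 and 2. For $n\ge2$, no such symmetry is a transposition.

### 3. A rigidity lemma

The next proof is an explicit form of the classical principle that a logarithmic pluricanonical form prevents a variety from being covered by affine lines [18].

**Lemma.** *Let $n\ge3$, and let $\zeta_1,\dots,\zeta_{2n}\in\mathbb C[[t]]$ be the roots of a monic polynomial with coefficients in $\mathbb C[t]$. Suppose that*

1. *the $\zeta_i(0)$ are algebraically independent over $\mathbb Q$;*
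2. *the sums $s_k=\sum_i\zeta_i^k$ are constant for $1\le k\le n$;*
3. *$G(\zeta)$ is a rational function of $t$.*

*Then $\zeta$ is constant.*

*Proof.* By condition 3, the Galois group of the polynomial over $\mathbb C(t)$ fixes $G(\zeta)$. By condition 1, it fixes $G$ as a polynomial. By (iii), it contains no transposition.

Suppose that $\zeta$ is not constant, and write $\partial_t\zeta=t^\nu(v_0+O(t))$ with $v_0\ne0$. The vector $v_0$ lies in the $n$-dimensional space

$$
W=\Big\{v\in\mathbb C^{2n}:\sum_i\zeta_i(0)^{k-1}v_i=0\ \text{ for }1\le k\le n\Big\}.
$$

Extend it to a basis $v_0,\dots,v_{n-1}$ of $W$, and then to a basis $v_0,\dots,v_{2n-1}$ of $\mathbb C^{2n}$.

By condition 1, there are derivations $D_r$ of $\mathbb C$ over $\mathbb Q$ with $D_r\zeta(0)=v_r$ for $r\ge1$. They satisfy $D_rs_k=0$ for $r<n$ and $k\le n$. Set $D_rt=0$. Each $D_r$, like $\partial_t$, extends uniquely to the splitting field and so commutes with the Galois group. The determinant

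$$
J=\det(\partial_t\zeta,\ D_1\zeta,\ \dots,\ D_{2n-1}\zeta)
$$

is nonzero by construction, and $J^2\in\mathbb C(t)$.

*The function $J^2$ has no finite pole.* Fix $t_0\in\mathbb C$. Replacing $D_r$ by $D_r+(D_rt_0)\partial_t$ leaves $J$ unchanged. The new derivations annihilate $t-t_0$, so they act coefficientwise on expansions in its fractional powers. If the monodromy around $t_0$ is trivial, every entry of the matrix is regular.

Otherwise, consider a monodromy cycle of length $m$. A discrete Fourier transform of its rows replaces its $m$ roots by series in $(t-t_0)^{j/m}\mathbb C[[t-t_0]]$, for $j=0,\dots,m-1$. Only the first column can lower these orders, and it lowers them by at most one. Therefore

$$
\operatorname{ord}_{t_0}J\ \ge\sum_{\text{cycles}}\frac{m-1}{2}-1\ \ge0,
$$

because the monodromy is neither trivial nor a transposition. So $J^2$ is a nonzero polynomial.

*The function $J$ vanishes at infinity.* Expand the roots at $t=\infty$, and let $\delta$ be their largest growth exponent. We have $\delta>0$, since otherwise the coefficients of the polynomial would be constant.

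Let $\xi_i$ be the coefficient of $t^\delta$ in $\zeta_i$. These numbers are not all zero, and condition 2 gives $\sum_i\xi_i^k=0$ for $k\le n$. By the Vandermonde determinant, they take more than $n$ distinct nonzero values. Relabel so that $\xi_1,\dots,\xi_n$ are distinct.

Multiply the matrix defining $J$ by the Jacobian of the map $\zeta\mapsto(s_1,\dots,s_n,\zeta_{n+1},\dots,\zeta_{2n})$. The determinant of this Jacobian is $\pm n!\prod_{i<j\le n}(\zeta_i-\zeta_j)$, with growth exponent exactly $\delta n(n-1)/2$.

In the product matrix, the upper left $n\times n$ block is zero and the upper right block is constant. The lower left block has a determinant with growth exponent at most $n\delta-1$, because $\partial_t$ lowers exponents by one and the $D_r$ do not raise them. The growth exponent of $J$ is thus at most

$$
n\delta-1-\tfrac12n(n-1)\delta<0,
$$

where we used $n\ge3$. This is impossible if $J^2$ is a nonzero polynomial. ∎

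### 4. Excluding partners with many divergent cosines

Let $v=(v_1,\dots,v_z)$ be a partner of $y$ over $K$, with Gram matrix $x$. Relabel so that $|x_{12}|$ is maximal. Since $|M_1|=|1/\varepsilon|$, we have $|x_{12}|>1$.

**Claim.** *For all $j\ge3$, the cosines $x_{1j}$ and $x_{2j}$ lie in $\mathcal O$.*

For $z=4$, the six moments fix the six unordered cosines, and only one cosine of $y$ lies outside $\mathcal O$. Now let $z\ge5$, and suppose the claim fails. After relabeling, $|x_{13}|>1$.

*A line of shells through the partner.* In the plane normal to $v_1$, choose $e,e'$ with $e\cdot e=e'\cdot e'=0$ and $e\cdot e'=1$. Put $c_j=e\cdot v_j$, $c'_j=e'\cdot v_j$ and $\rho_j=\max(1,|x_{1j}|)$. Then

$$
x_{jk}=x_{1j}x_{1k}+c_jc'_k+c'_jc_k,\qquad 2c_jc'_j=1-x_{1j}^2. \tag{A5}
$$

Rescale $e,e'$ so that $|c_2|=|c'_2|=\rho_2$.

If $|c_k|>\rho_k$ for some $k\ge3$, then $|c'_k|<\rho_k$. The term $c'_2c_k$ then dominates $x_{2k}$ and gives $|x_{2k}|>|x_{12}|$, contrary to maximality. The same argument applies to $c'_k$. Hence $|c_j|,|c'_j|\le\rho_j$ for all $j\ge2$.

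Let $I=\{j:|x_{1j}|>1\}$ and $m=|I|$, so that $2\le m\le n+1$. Equation (A5) forces $|c_j|=|x_{1j}|$ for $j\in I$.

Replace $v_1$ by $v_1+\lambda te$, which is still a unit vector. Choose $|\lambda|\le1$ as large as possible subject to $\varphi_t\in\mathcal O[t,\tau]$. Then either $|\lambda|=1$, or $\bar\varphi_t$ depends on $t$. By (ii), $h_t\in\mathcal O[t]$.

*Reduction of the line.* Only the cosines $x_{1j}$ change along the line. Writing $F^{(t)}$ for the series $F$ at time $t$, we therefore have

$$
F^{(t)}A_0=F^{(0)}A_t,\qquad A_t(\tau)=\prod_{j\ge2}\big[1-(x_{1j}+\lambda c_jt)\tau\big].
$$

The polynomial $A_t/\prod_{j\in I}(-x_{1j})$ has coefficients in $\mathcal O$. It reduces to $\tau^m\alpha_t(\tau)$, where

$$
\alpha_t(\tau)=\prod_{j\in I}\Big(1+\overline{\lambda c_j/x_{1j}}\;t\Big)\prod_{j\ge2,\ j\notin I}\Big[1-\big(\bar x_{1j}+\overline{\lambda c_j}\,t\big)\tau\Big].
$$

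Multiply the identity by $-\varepsilon$, use Eq. (A2), reduce, and cancel $\tau^{m+1}$. Since $L-m\ge n+1$, we obtain

$$
\bar\varphi_t\,\alpha_0\equiv\Pi^\circ\alpha_t\pmod{\tau^{n+1}}. \tag{A6}
$$

At $\tau=0$ this reads $\bar\varphi_t(0)=\alpha_t(0)$. The left side is affine in $t$, because $F_1$ is affine in the cosines. If $|\lambda|=1$, the right side has degree $m\ge2$. Therefore $|\lambda|<1$.

It follows that $\bar\varphi_t$ depends on $t$ and that $\alpha_t=\alpha_0$. Equation (A6) now gives $\bar\varphi_t\equiv\Pi^\circ\pmod{\tau^{n+1}}$.

The reciprocal roots $\zeta(t)$ of $\bar\varphi_t$ are thus non-constant roots of a monic polynomial over $\mathbb C[t]$. They start at $(a^\circ,b^\circ)$, and their first $n$ power sums are constant. By Eq. (A4), $G(\zeta(t))$ is rational. This contradicts the Lemma and proves the claim.

### 5. Identification of the partner

By the claim and Eq. (A1), the partner has $\bar\sigma_j=\pm1$ and $\bar x_{jk}=\bar\sigma_j\bar\sigma_k$ for $j,k\ge3$. Equality of $M_1$ then gives $\bar\theta=1$, where $\theta=\varepsilon x_{12}$.

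Let $\kappa$ be the number of pairs $3\le j<k$ with opposite signs. Reducing $-\varepsilon F$ for both shells gives

$$
\bar\Pi(\tau)\equiv\Pi^\circ(\tau)\Big(\frac{1-\tau}{1+\tau}\Big)^{\kappa}\pmod{\tau^{2n+2}}.
$$

The coefficient of $\tau^{2n+1}$ vanishes on the left. On the right it is an affine combination, with integer weights, of the $2n$ algebraically independent coefficients of $\Pi^\circ$. The top coefficient has weight $-2\kappa$, so $\kappa=0$. All the signs are therefore equal, and we may take them positive.

Now $\bar\Pi=\Pi^\circ$, so $(\bar a,\bar b)$ is a permutation of $(a^\circ,b^\circ)$. Equality of $h$, together with Eq. (A3) and $\Pi^\circ(1)\ne0$, gives $G(\bar a,\bar b)=G(a^\circ,b^\circ)$. By algebraic independence the permutation fixes $G$, and by (iii) a relabeling removes it. Fact (i) then gives $x=y$. This proves completeness, even among complex shells.

Finally, let $x$ be a generic complex Gram matrix. Every automorphism of $\mathbb C$ that fixes its moments $M_1,\dots,M_L$ sends $x$ to a partner, and hence to a relabeling of $x$. The automorphism therefore fixes the value of every invariant polynomial with rational coefficients. That value must lie in $\mathbb Q(M_1,\dots,M_L)$. The resulting rational identity holds on $V$ because $x$ is generic, and arbitrary coefficients follow by linearity. This completes the proof of Theorem 1(a). ∎

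## Appendix B: No smaller analytic descriptor is complete

Put $d=2z-3$. Appending zeros if necessary, we may assume that $\Phi$ has $d$ components.

Suppose first that its generic rank is less than $d$. By the constant rank theorem, the fiber through almost every shell then has dimension at least four. A congruence class has dimension at most three, which settles this case.

Assume now that the generic rank is $d$. Let $\Sigma$ be the compact set of shells fixed by some nontrivial pair $(R,\pi)\in O(3)\times S_z$. We bound its dimension in three cases.

- If $R=1$, two directions coincide. Such shells form a set of dimension $2z-2$.
- Shells that do not span $\mathbb R^3$ form a set of dimension $z+2$.
- Otherwise $R\ne1$ has order dividing $z!$. It lies in one of finitely many conjugacy classes, each of dimension at most two. Given $R$, a fixed index of $\pi$ contributes at most one parameter, and a longer cycle at most two. The total dimension is at most $z+2$.

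Since $z\ge4$, we get $\dim\Sigma\le2z-2$. Apart from finitely many collinear classes, congruence classes have dimension three. The compact set $\Phi(\Sigma)$ thus has Hausdorff dimension at most $d-2$, and its complement $U\subset\mathbb R^d$ is connected.

The group $O(3)\times S_z$ acts freely on $\Phi^{-1}(U)$. The quotient is a $d$-dimensional manifold without boundary, and $\Phi$ maps it properly to $U$. The number of preimages of a regular value is therefore finite, and its parity is constant on $U$ [19]. This parity is even, because $\Phi$ is bounded and distant values have no preimage.

By Sard's theorem, almost every value is regular and lies in $U$. Preimages of null sets are null, because $\Phi$ has rank $d$ almost everywhere. Almost every shell thus belongs to a fiber with a positive even number of congruence classes. This proves Theorem 1(b). ∎

## Appendix C: Results on the SBO descriptor

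We use the unnormalized moments $m_k=\sum_{i,j}w_iw_jx_{ij}^k$ for $0\le k\le L$. They define the functional $g\mapsto\sum_{i,j}w_iw_jg(x_{ij})$ on polynomials of degree at most $L$. The SBO descriptor is equivalent to the ratios $m_k/m_0$.

### 1. Intrinsic dimension

Take $L=3z-4$, and use the $3z-3$ local coordinates $w,T,a,b$. Set $w_1=1$, $w_2=\eta$ and $w_j=\eta^2$ for $j\ge3$. As $\eta\to0$, the suitably rescaled partial derivatives of the functional tend to

$$
g(1),\qquad g(x_{1j}),\ g'(x_{1j})\ \ (j\ge2),\qquad g'(x_{2j})\ \ (j\ge3).
$$

The first $2z-1$ of these are independent by Hermite interpolation. Their common kernel has dimension $z-2$ and contains no nonzero constant. The derivatives of its elements thus span a space of dimension $z-2$, on which evaluations at $z-2$ generic points $x_{2j}$ are independent.

Hence $m_0,\dots,m_{3z-4}$ are algebraically independent. Dividing by $m_0$ removes exactly one dimension, which proves the SBO case of Theorem 2. ∎

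### 2. Completeness

We compare tangent spaces, a standard device in identifiability problems [20].

Let $L\ge8z-9$, and let $(x,w)$ be generic, meaning that $w,T,a,b$ are algebraically independent. Let $(y,w')$ have the same SBO descriptor, with $w'$ scaled so that $m_0$ agrees. By Appendix C 1, the common moments have transcendence degree $3z-3$, so $(y,w')$ is also generic. At both points, the image of the differential of the moment map is therefore the tangent space to the closure of its range.

Fix $i$. The derivative with respect to $w_i$ at $(x,w)$ must then be a derivative at $(y,w')$. For $\deg g\le L$,

$$
\sum_jw_jg(x_{ij})=c\,g(1)+\sum_ew'_e\big[\alpha_eg(y_e)+\beta_eg'(y_e)\big]. \tag{C1}
$$

Here $e=\{j,k\}$ runs over pairs, $w'_e=w'_jw'_k$, $\alpha_e=\alpha_j+\alpha_k$, and $\beta$ is tangent to $V$ at $y$.

Let $q(t)=\prod_{j=1}^z(t-x_{ij})$. Its roots are simple, and one of them is $1$. Replacing $g$ by $qg$ in Eq. (C1) gives

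$$
\sum_e\big[A_eg(y_e)+B_eg'(y_e)\big]=0\qquad(\deg g\le7z-9), \tag{C2}
$$

where $A_e=w'_e[\alpha_eq(y_e)+\beta_eq'(y_e)]$ and $B_e=w'_e\beta_eq(y_e)$.

*All $A_e$ and $B_e$ vanish.* Suppose not. Embed the field generated by all these numbers in $K$, fixing $y$ and sending $w'_j$ to $w'_j\varepsilon^{2^j}$. The values $|w'_e|$ are then pairwise distinct. Rescale $q$ so that its largest coefficient has absolute value one. Rescale $(\alpha,\beta)$ so that $\max_e(|A_e|,|B_e|)=1$.

Call $e$ *exceptional* if $\bar q(y_e)=0$. The $y_e$ are distinct and different from $1$, and $\bar q(1)=0$. There are thus at most $z-1$ exceptional pairs. For every other pair,

$$
\max(|A_e|,|B_e|)=|w'_e|\max(|\alpha_e|,|\beta_e|),\qquad |B_e|=|w'_e\beta_e|.
$$

Nonzero elements of $K$ with distinct absolute values are linearly independent over $\mathbb C$. The $\beta_e$ span a complex vector space of dimension at most $2z-3$, since the tangent space to $V$ at $y$ is defined over $\mathbb C$. Together with the $\alpha_e$, they span at most $3z-3$ dimensions.

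Consequently, at most $3z-3$ non-exceptional pairs survive the reduction of Eq. (C2), and at most $2z-3$ of them have $\bar B_e\ne0$. The reduced equation is then a nontrivial relation among at most

$$
(3z-3)+(2z-3)+2(z-1)=7z-8
$$

Hermite interpolation data. Such data are independent on polynomials of degree at most $7z-9$, which is a contradiction.

*Recovery.* Since $q$ has simple roots, $A_e=B_e=0$ implies that $\beta=0$, and that $\alpha_e=0$ unless $y_e$ is a root of $q$. Equation (C1) then shows that each $x_{ij}$ with $j\ne i$ equals some $y_e$, with $w'_e\alpha_e=w_j$.

This holds for every $i$, so the two shells have the same unordered cosines. By Theorem 1 we may relabel so that $x=y$. For fixed $i$, we then have $\alpha_j+\alpha_k=0$ for all distinct $j,k\ne i$. Since $z\ge4$, this forces $\alpha_j=0$ for $j\ne i$.

Thus $w_j=(\alpha_iw'_i)\,w'_j$ for all $j\ne i$. Varying $i$ shows that $w$ and $w'$ are proportional, which proves Theorem 3(b). ∎
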